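\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\im}{\operatorname{im}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\title{THE HIGHER TERMS OF THE\\ SYMPLECTIC SPECTRAL SEQUENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symplectic spectral sequence of Di Pietro and Vinogradov is computed, from the second term on, for an arbitrary symplectic manifold. The term at which it stabilizes is found exactly, together with all the values it can take. For closed manifolds of dimension $2n\ge4$ these values are $2,\dots,\lfloor n/2\rfloor+1$. Thus the announced stabilization of closed manifolds at $E_2$ is true up to dimension $6$ and false in every even dimension from $8$ on. The higher differentials that occur on closed, and on simply connected closed, manifolds are listed, and a new characterization of harmonic manifolds is obtained.
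\end{abstract}

Let $(M,\Omega)$ be a connected symplectic manifold of dimension $2n>0$. The powers of the ideal generated by $\Omega$ filter its de Rham complex. This filtration gives the \emph{symplectic spectral sequence} $\{E_r^{p,q},d_r^{p,q}\}$ of Di Pietro and Vinogradov (see \cite[Proposition 3]{DV}). Denote by $\st(M)$ the least $r$ such that $d_{r'}=0$ for all $r'\ge r$, and by $t$ the least integer such that $\Omega^t$ is exact. The stabilization theorems announced in \cite{DV} place $\st(M)$ between $\min\{t,n+1-t\}+1$ and $t+1$ (Theorems 2 and 3 there), and assert that $\st(M)=2$ if $M$ is closed (Theorem 4 there).

L\^e and Van\v zura \cite{LV} extended the spectral sequence and the upper bound $t+1$ to locally conformal symplectic manifolds, and also considered the closed and the K\"ahler cases. Tsai, Tseng and Yau \cite{TTY} expressed their filtered cohomologies, which generalize the term $E_1$, through kernels and cokernels of Lefschetz maps.

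In this note all the terms $E_r$ and differentials $d_r$, $r\ge2$, are read off from the Jordan type of multiplication by $[\Omega]$ (Theorem \ref{diagram}). This replaces the estimates by a formula (Theorem \ref{formula}). When $2t>n+1$ and $n\ge2$, the bound $t+1$ drops to $\lfloor n/2\rfloor+1$, and the new bound is sharp for every such $t$ (Theorem \ref{sharp}). In particular, Theorem 4 of \cite{DV} is incorrect. Example \ref{eight} is a counterexample that can be checked directly.

\section{Notations and preliminaries}

Manifolds are connected and have no boundary. We write $\Lambda=\sum\Lambda^k$ for the de Rham complex of $M$ and $H=\sum H^k$ for its cohomology. Multiplication by $\Omega$ is denoted by $\top$ on $\Lambda$ and by $\tau$ on $H$. The filtration is $F^p=\top^p\Lambda$ for $p\ge0$, and $F^p=\Lambda$ for $p\le0$. The only property of $\top$ needed, besides $[\top,d]=0$, is the classical one:
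\begin{equation}\label{lepage}
\top^p\colon\Lambda^{n-p}\to\Lambda^{n+p}\quad\text{is bijective for all }p\ge0 .
\end{equation}
It implies that $\top^p$ is injective on $\Lambda^k$ for $k\le n-p$, and that $\Lambda^k\subset F^p$ for $k\ge n+p$.

A \emph{string of type} $(j,\ell)$ is a sequence of nonzero classes $x,\tau x,\dots,\tau^{\ell-1}x$ with $x\in H^j$ and $\tau^\ell x=0$. Its \emph{length} is $\ell$ and its \emph{defect} is
$$e=n+1-j-\ell .$$
Since $\tau^{n+1}=0$, the space $H$ has a basis which is a disjoint union of strings, even if $\dim H=\infty$. To obtain it, take a homogeneous basis of $\ker\tau$ adapted to the finite filtration $\ker\tau\cap\im\tau^i$ and divide each of its vectors by the highest possible power of $\tau$. We fix such a basis, and ``string of $M$'' always refers to it. The number $\mu(j,\ell)$ of strings of type $(j,\ell)$ does not depend on the choice, since it is the dimension of
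$$(\ker\tau\cap\im\tau^{\ell-1})/(\ker\tau\cap\im\tau^{\ell})$$
in degree $j+2\ell-2$. Such decompositions are a standard tool for Lefschetz maps (cf.\ \cite{Mat,Zhe}).

The class $1$ starts a string of length $t$ and defect $n+1-t$, and no other string has $j=0$. One has $t\le n+1$, with equality iff $M$ is closed. The space $\CP^k$ has a single string, of length $k+1$ and defect $0$. The space $\R^{2h}$ has a single string, of length $1$ and defect $h$.

The K\"unneth and Clebsch--Gordan formulas give the following rule.

\begin{proposition}\label{product}
Let $M$ and $M'$ have finite-dimensional cohomology. The strings of $M\times M'$ are obtained by taking, for each pair of strings of $M$ and $M'$, of types $(j,\ell)$ and $(j',\ell')$, one string of each type
$$(j+j'+2i,\ \ell+\ell'-1-2i),\qquad 0\le i<\min\{\ell,\ell'\}.$$
The defect of each of them is the sum of the two defects.
\end{proposition}

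\section{The terms $E_r$}

\begin{definition}
A \emph{diagram} is a family of dots and arrows placed in $\Z^2$, where an arrow of length $r\ge1$ has its tail at some $(p,q)$ and its head at $(p+r,q-r+1)$. It \emph{describes} a spectral sequence if the following holds for each $r\ge1$. The space $E_r^{p,q}$ has a basis indexed by the dots at $(p,q)$ and the ends at $(p,q)$ of arrows of length $\ge r$. The differential $d_r$ sends the tail of each arrow of length $r$ to its head and kills the other basis vectors.
\end{definition}

\begin{theorem}\label{diagram}
The symplectic spectral sequence is described by a diagram consisting of
\begin{enumerate}
\item for each string of type $(j,\ell)$ and each $p$ with $0\le p<\ell$, a dot of total degree $j+2p$ in the row $q=\min\{j+p,n\}$;
\item for each string of type $(j,\ell)$ and each $p$ with $\ell\le p\le n-j$, an arrow with head at $(p,p+j)$ and of length $\min\{\ell,\,n+1-j-p\}$;
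\item some further arrows of length $1$, lying in the row $q=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D^p_k=H^k(F^p)$ and let $\iota\colon D^p_k\to D^{p-1}_k$ be induced by inclusion. We compute these spaces, split them into chains, and pass to the exact couple. The last step is the usual relation between barcodes and spectral sequences (cf.\ \cite{BP}).

\emph{Step 1.} Property (\ref{lepage}) gives three cases.
\begin{itemize}
\item If $p\le0$ or $k-p>n$, then $F^p$ contains $\Lambda^{k-1}$ and $\Lambda^k$. So $D^p_k=H^k$.
\item If $p\ge0$ and $k-p<n$, then $\top^p$ is injective in degrees $\le k-2p+1$. So it identifies $H^{k-2p}$ with $D^p_k$.
\item If $p\ge0$ and $k-p=n$, then $\top^p$ is injective in degrees $\le k-2p$. So it embeds $H^{k-2p}$ in $D^p_k$. As $\Lambda^k\subset F^p$, the map $\iota\colon D^p_k\to D^{p-1}_k=H^k$ is onto.
\end{itemize}
In the second case, for $p\ge1$, the map $\iota$ becomes $\tau$. In the third case it restricts to $\tau^p$ on $H^{k-2p}$.

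\emph{Step 2.} A \emph{chain} is a sequence $c,\iota c,\iota^2c,\dots$, continued as long as its members are nonzero. We construct chains whose members form a basis of every $D^p_k$.

Let $x=[\omega]$ start a string of type $(j,\ell)$, and let $0\le p\le n-j$. Take the chain starting at $c=[\top^p\omega]\in D^p_{j+2p}$. By Step 1, $\iota^ac$ is identified with $\tau^ax$ for $a\le\min\{p,n-j-p\}$, and with $\tau^px$ for larger $a$. So the chain is infinite if $p<\ell$, and has exactly $\min\{\ell,n+1-j-p\}$ members if $p\ge\ell$.

Suppose that $p'\ge0$ and $k-p'\le n$. The members of these chains lying in $D^{p'}_k$ are precisely the basis vectors of $H^{k-2p'}$. Indeed, $\tau^ax\in H^{k-2p'}$ comes from the chain with $p=p'+a$, and this value is allowed because $p+j=k-p\le n$. For $k\le n$ the construction is therefore complete.

Let $k=n+b$ with $b\ge1$. The chains constructed so far reach those basis vectors $\tau^px$ of $D^{b-1}_k=H^k$ for which $p\le n-j$, each exactly once. Lift every other basis vector of $H^k$ to $D^b_k$, and start an infinite chain at the lift. The members now chosen in $D^b_k$ are linearly independent, because the images of the lifts are independent modulo $\tau^bH^{k-2b}$. Their span maps onto $H^k$. Hence they can be completed to a basis of $D^b_k$ by elements of $\ker\iota$. Each added element is a chain with one member.

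\emph{Step 3.} Let $\rho\colon D^p_k\to E_1^{p,k-p}$ and $\partial\colon E_1^{p,k-p}\to D^{p+1}_{k+1}$ be the other two maps of the exact couple. Recall that
$$E_r=\partial^{-1}(\im\iota^{r-1})/\rho(\ker\iota^{r-1}),\qquad d_r=\rho\circ\iota^{-(r-1)}\circ\partial .$$
If $c$ is the first member of a chain, call $\rho c$ a dot when the chain is infinite, and a head when it is finite. For each finite chain choose a tail, that is, a bihomogeneous element of $E_1$ sent by $\partial$ to the last member.

First members form a basis of $\operatorname{coker}\iota$ and last members form a basis of $\ker\iota$. So dots, heads and tails form a basis of $E_1$. The space $\partial^{-1}(\im\iota^{r-1})$ is spanned by all dots and heads and by the tails of chains with at least $r$ members. The space $\rho(\ker\iota^{r-1})$ is spanned by the heads of chains with fewer than $r$ members. The map $\partial$ kills dots and heads, and $\rho$ kills all members of a chain except the first. Thus a chain with $r$ members gives an arrow of length $r$. The positions of the first members, found in Step 2, are those in the statement.
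\end{proof}

\begin{corollary}\label{rank}
Let $r\ge2$, $p\ge0$, $q\le n$, and put $j=q-p-2r+1$. Then
$$\operatorname{rank}d_r^{p,q}=
\begin{cases}
\mu(j,r), & q<n,\\
\mu(j,r)+\mu(j,r+1)+\dots+\mu(j,r+p), & q=n.
\end{cases}$$
\end{corollary}

\begin{proof}
The target of $d_r^{p,q}$ lies at $(p+r,p+r+j)$, below the row $n$. The arrows with head there come from the strings of type $(j,\ell)$ with $\ell\le p+r$, and have length $\min\{\ell,\,r+n-q\}$. For $q<n$ this equals $r$ iff $\ell=r$. For $q=n$ it equals $r$ iff $\ell\ge r$.
\end{proof}

\section{Model manifolds}

Only strings of positive defect, that is, with $j+\ell\le n$, produce arrows. On a closed manifold such a string has $j\ge1$. It is shown in this section that there is no other restriction on its type.

\subsection{A family of nilmanifolds}

Let $m\ge1$ and let $\langle u,u'\rangle=\sum J_{ik}u_iu'_k$ be the standard symplectic product on $\R^{2m}$. Use coordinates $(s,u,v,w)$ on $\R\times\R^{2m}\times\R^{2m}\times\R$. The maps
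$$\gamma_{k,a,b,c}(s,u,v,w)=(s+k,\ u+a,\ v-ku+b,\ w-\langle a,u\rangle+c),$$
with $k,c\in\Z$ and $a,b\in\Z^{2m}$, form a group $\Gamma$. It acts freely and properly discontinuously, with the unit cube as a fundamental domain. The quotient $N$ is a closed manifold of dimension $4m+2$. It is a circle bundle over a mapping torus, of the kind studied in \cite{FGM}.

The forms
$$\xi=ds,\qquad\alpha=du,\qquad\beta=dv+s\,du,\qquad\eta=dw+\langle u,du\rangle$$
are $\Gamma$--invariant, and their components make up a coframe on $N$. For vector-valued $1$--forms put $\langle\alpha,\beta\rangle=\sum J_{ik}\alpha_i\wedge\beta_k$; this expression is symmetric in $\alpha$ and $\beta$. Then $d\beta=\xi\wedge\alpha$ and $d\eta=\langle\alpha,\alpha\rangle$, whence
$$d\langle\alpha,\beta\rangle=\xi\wedge\langle\alpha,\alpha\rangle,\qquad
d\langle\beta,\beta\rangle=2\,\xi\wedge\langle\alpha,\beta\rangle .$$
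Therefore $\Omega_N=\langle\alpha,\beta\rangle+\xi\wedge\eta$ is a symplectic form, and
\begin{equation}\label{theta}
\xi\wedge\Omega_N=d\theta,\qquad\theta=\tfrac12\langle\beta,\beta\rangle .
\end{equation}
The form $\xi$ has period $1$ on the circle $S=\{u=v=0,\ w=0\}$. So $\mu(1,1)\neq0$ for $N$.

\begin{example}\label{eight}
Take $m=1$ and $M=N\times S^2$ with $\Omega=\Omega_N+\sigma$, where $\sigma$ is an area form. Here $n=4$. By (\ref{theta}), the $4$--form $\omega=\theta\wedge(\Omega_N+2\sigma)$ satisfies $d\omega=\xi\wedge\Omega^2$. So it defines a class in $E_2^{0,4}$, and $d_2[\omega]=[\xi\wedge\Omega^2]\in E_2^{2,3}$.

Suppose that this class is zero. As $F^3\cap\Lambda^5=0$, we get $\xi\wedge\Omega^2=d(\lambda\wedge\Omega)$ for some $2$--form $\lambda$. Since $\top$ is injective on $\Lambda^3$, it follows that $\xi\wedge\Omega=d\lambda$. But $\int_{S\times S^2}\xi\wedge\Omega=\int_{S^2}\sigma\ne0$. Hence $d_2\ne0$ on this closed $8$--manifold.
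\end{example}

Products of projective spaces with a $6$--dimensional nilmanifold having a degree one class in $\ker\tau$ appear already in \cite[\S3]{FMU}, in a study of harmonic cohomology.

\subsection{Simply connected models}

The fundamental group will be removed by taking a finite quotient and resolving it, a method used for nilmanifolds in \cite{FM}. Let $G=\{1,g_1,g_2,g_3\}\cong(\Z/2)^2$ act on a manifold $Y$. A \emph{half-turn over} $g_i$ is a lift of $g_i$ to the universal cover of $Y$ that has a fixed point. Its square is a deck transformation with a fixed point, so it is an involution.

Call the action \emph{admissible} if there is a half-turn over each $g_i$, and the deck group $\pi_1(Y)$ is generated by products $\delta\delta'$ of two half-turns over one and the same element of $G$. The diagonal action on a product of admissible $G$--manifolds is admissible, because $(\delta,\delta_0)(\delta',\delta_0)=(\delta\delta',1)$.

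\begin{proposition}\label{actions}
${}$
\begin{enumerate}
\item $N$ has an effective admissible symplectic $G$--action under which $\xi$ and $\theta$ transform by the same nontrivial character $\chi$.
\item For every odd $\nu\ge3$ there is a closed Riemann surface $C$ with an admissible holomorphic $G$--action such that all stabilizers have order at most $2$, and each nontrivial character has multiplicity $2\nu-2$ in $H^1(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $R$ be a diagonal matrix with entries $\pm1$ such that $\langle Ru,Ru'\rangle=-\langle u,u'\rangle$. Put
$$g_1(s,u,v,w)=(s,-u,-v,w),\qquad g_2(s,u,v,w)=(-s,Ru,-Rv,-w).$$
These commuting involutions conjugate $\gamma_{k,a,b,c}$ to $\gamma_{k,-a,-b,c}$ and to $\gamma_{-k,Ra,-Rb,-c}$, so they act on $N$. They pull $(\xi,\alpha,\beta,\eta)$ back to $(\xi,-\alpha,-\beta,\eta)$ and to $(-\xi,R\alpha,-R\beta,-\eta)$. Hence the action is effective and preserves $\Omega_N$, while $\xi$ and $\theta$ are even under $g_1$ and odd under $g_2$.

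All three $g_i$ fix the origin. The map $\gamma_{0,a,b,0}\,g_1$ fixes $(0,a/2,b/2,0)$, and $\gamma_{k,0,0,c}\,g_2$ fixes $(k/2,0,0,c/2)$. So $\gamma_{0,a,b,0}$ and $\gamma_{k,0,0,c}$ are products of the required kind. Their composition is $\gamma_{k,a,b,c}$.

2. Let $C\to S^2$ be a $G$--cover branched over $3\nu$ points, with monodromy $g_i$ at $\nu$ of them for each $i$. It exists because $g_1g_2g_3=1$, and its stabilizers have order at most $2$. The curve $C/\langle g_i\rangle$ is a double cover of $S^2$ with $2\nu$ branch points, so it has genus $\nu-1$. Since $H^1(C)^G=0$, this gives the multiplicities.

The lifts of elements of $G$ to the universal cover form the orbifold group
$$T=\langle\delta_1,\dots,\delta_{3\nu}\mid\delta_k^2=1,\ \delta_1\cdots\delta_{3\nu}=1\rangle,$$
whose generators are half-turns. Let $K\subset\pi_1(C)$ be generated by the products $\delta\delta'$. A conjugate of a half-turn over $g_i$ is again a half-turn over $g_i$. So $K$ is normal in $T$, and all half-turns over $g_i$ have the same image in $T/K$, which is central. These three images generate $T/K$ and have square $1$. Their product is $1$, because $\nu$ is odd. Thus $|T/K|\le4$, and $K=\pi_1(C)$.
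\end{proof}

\begin{theorem}\label{real}
Let $j,\ell\ge1$ and $j+\ell\le n$. There is a closed symplectic $2n$--manifold with $\mu(j,\ell)\ne0$. If $j\ge2$, it can be chosen simply connected and with $\mu(j,\ell)$ arbitrarily large.
\end{theorem}

\begin{proof}
By Proposition \ref{product}, multiplication by $\CP^{\ell-1}$ turns a string of type $(j,1)$ into one of type $(j,\ell)$. So we may assume that $\ell=1$ and $j<n$. Choose $m$ with $4m+2\ge2n$. By Poincar\'e duality, $N$ carries a closed form $\xi'$ of degree $4m+1$ which has a rational class, transforms by $\chi$, and satisfies $\int_N\xi\wedge\xi'\ne0$. Steps 1--3 concern the case $j\ge2$.

\emph{Step 1: the manifold.} Give $C$ an invariant area form, and let $G$ act diagonally on the symplectic product $X=N\times C^{j-1}$. All stabilizers have order at most $2$. Hence the set $Z$ of points with nontrivial stabilizer is a disjoint union of closed symplectic submanifolds. They have codimension at least $4$, since each factor contributes at least $2$.

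By the equivariant symplectic neighborhood theorem, a neighborhood of $Z$ is a disc bundle in a Hermitian $G$--bundle over $Z$, on which scalar rotation is Hamiltonian with Hamiltonian proportional to the squared norm. The nontrivial element of the stabilizer of a point of $Z$ acts on its fiber by $-1$. So $S^1/\{\pm1\}$ acts on a neighborhood of $Z/G$ in $X/G$, freely outside $Z/G$.

Perform the symplectic cut \cite{Ler} at a small radius $\varepsilon$, as in \cite{NP}: remove the points of norm less than $\varepsilon$ and collapse the circle orbits on the boundary. The result is a closed symplectic manifold $X'$. The collapsed boundary is a submanifold $Q$ of codimension $2$, and off $Q$ the symplectic form is unchanged. A neighborhood of $Q$ fibers over $Z/G$, and each fiber is a disc bundle over a complex projective space. Radial rescaling gives a continuous map $\pi\colon X'\to X/G$ which is the identity outside radius $2\varepsilon$ and maps $X'\setminus Q$ homeomorphically onto $(X\setminus Z)/G$.

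\emph{Step 2: the fundamental group.} Let $\Delta$ be the group of all lifts of elements of $G$ to the universal cover of $X$. The complement of the preimage of $Z$ in this cover is simply connected, and $\Delta$ acts freely on it. So $\pi_1(X'\setminus Q)=\Delta$, and this group maps onto $\pi_1(X')$.

The action on $X$ is admissible, so $\Delta$ is generated by half-turns. Up to conjugacy, a half-turn is represented by the image of a path joining two opposite vectors in a punctured normal disc at one of its fixed points. This loop lies in a single fiber of the neighborhood of $Q$, and that fiber is simply connected. Therefore $\pi_1(X')=1$.

\emph{Step 3: the classes.} Write $\chi=\chi_1\cdots\chi_{j-1}$ with all $\chi_i$ nontrivial. This is possible, because $\chi$ is the product of the other two nontrivial characters and $\chi^2=1$. The intersection form of $C$ is $G$--invariant, so it is nondegenerate on each eigenspace of $H^1(C)$. On the $i$--th copy of $C$ choose closed $1$--forms $y_i,y_i'$ which have rational classes, transform by $\chi_i$, and satisfy $\int_Cy_i\wedge y'_i\ne0$. By subtracting exact forms and projecting back to the $\chi_i$--component, we make them vanish near the finitely many points with nontrivial stabilizer. Put
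$$y=y_1\wedge\dots\wedge y_{j-1},\qquad z=\xi\wedge y,\qquad z'=\xi'\wedge y'_1\wedge\dots\wedge y'_{j-1}.$$
The area form of the $i$--th copy of $C$ annihilates $y_i$ and $y_i'$, and $\Omega_N\wedge\xi'=0$, for reasons of degree. With (\ref{theta}) this gives
\begin{equation}\label{zz}
\Omega\wedge z=d(\theta\wedge y),\qquad\Omega\wedge z'=0,\qquad\int z\wedge z'\ne0 .
\end{equation}

The forms $z$, $z'$ and $\theta\wedge y$ are $G$--invariant and vanish near $Z$. For small $\varepsilon$ they therefore define forms on $X'$, and (\ref{zz}) holds there. The classes $[z]$ and $[z']$ on $X'$ are rational, being pulled back by $\pi$ from $H(X/G;\mathbb Q)=H(X;\mathbb Q)^G$. Now let $y_1$ run over a rational basis of the $\chi_1$--eigenspace, and $y_1'$ over the dual basis. We obtain subspaces $V\subset H^j(X')$ and $V'\subset H^{\dim X'-j}(X')$ of dimension $2\nu-2$. They are defined over $\mathbb Q$, lie in $\ker\tau$, and are perfectly paired by integration.

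For $j=1$ take $X'=N$, $V=\R[\xi]$ and $V'=\R[\xi']$. These spaces have the same three properties.

\emph{Step 4: the dimension.} The classes in $H^2(X')$ that annihilate $V$ and $V'$ form a subspace defined over $\mathbb Q$ and containing $[\Omega]$. Nondegeneracy is an open condition. So, after perturbing and rescaling $\Omega$, we may assume that $[\Omega]$ is integral and still annihilates $V$ and $V'$. Then $\im\tau$ is orthogonal to $V'$, and hence $V\cap\tau H^{j-2}(X')=0$.

By Donaldson's theorem \cite{Don}, a closed symplectic manifold of dimension $2k+2$ with integral symplectic class contains a closed symplectic submanifold of dimension $2k$ whose inclusion induces isomorphisms on $\pi_i$ and $H^i$ for $i<k$. Apply it repeatedly, as in \cite{FMU}, to reach a submanifold $B\subset X'$ of dimension $2n$. It is connected, and it is simply connected if $j\ge2$. Restriction to $B$ commutes with $\tau$ and is bijective in degrees $\le j$. So $V$ embeds in $H^j(B)$ as a subspace of $\ker\tau$ meeting $\im\tau$ trivially. Thus $\mu(j,1)\ge\dim V$ for $B$. For $j\ge2$ this number is $2\nu-2$, which is arbitrarily large.
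\end{proof}

\section{Stabilization theorems}

Theorem \ref{diagram} determines the stable term for every symplectic manifold.

\begin{theorem}\label{formula}
One has
$$\st(M)=1+\max\Big\{1,\ \max_{\text{\rm strings}}\min\{\ell,e\}\Big\}.$$
For $r\ge2$ the following conditions are equivalent:
\begin{enumerate}
\item the symplectic spectral sequence stabilizes at $E_r$, that is, $\st(M)\le r$;
\item $d_r=0$;
\item $\tau^{\,n+1-k-r}$ and $\tau^{\,r-1}$ have the same kernel on $H^k$ for $0\le k\le n+1-2r$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the notation of the proof of Theorem \ref{diagram}, $D^{n+1}_{2n}=0$, and the map $\iota\colon D^n_{2n}=\Lambda^{2n}\to H^{2n}$ is not injective. So there is a chain with one member, and $d_1\ne0$.

As $p$ runs from $\ell$ to $n-j$, the number $n+1-j-p$ runs from $e$ down to $1$. Hence the lengths of the arrows produced by a string are exactly the integers from $1$ to $\min\{\ell,e\}$. This proves the formula. It also shows that each of conditions 1 and 2 means that no string has both $\ell\ge r$ and $e\ge r$.

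Suppose that $x$ starts such a string. Then $j\le n+1-2r$, $\tau^{r-1}x\ne0$ and $\tau^{n+1-j-r}x=0$, so condition 3 fails. Conversely, suppose that it fails on $H^k$. Kernels of powers of $\tau$ are spanned by basis vectors, so some basis vector $\tau^ax\in H^k$ satisfies
$$r\le\ell-a\le n+1-(j+2a)-r .$$
Then $\ell\ge r$ and $e\ge r+a\ge r$.
\end{proof}

The model manifolds now give all possible values of $\st(M)$. Part 1 of the next theorem and the bound $n+2-t$ in part 2 agree with \cite[Theorems 2 and 3]{DV}; they are included to make the list complete.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $1\le t\le n+1$.
\begin{enumerate}
\item If $2t\le n+1$, then $\st(M)=t+1$.
\item If $2t>n+1$, then
$$\max\{2,\,n+2-t\}\le\st(M)\le\lfloor n/2\rfloor+1,$$
and each value in this range is attained by a manifold with the given $n$ and $t$. In particular, the values on closed $2n$--manifolds are exactly $2,\dots,\lfloor n/2\rfloor+1$.
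\item If $n\ge3$, the values on simply connected closed $2n$--manifolds are exactly $2,\dots,\lfloor(n-1)/2\rfloor+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=n+1-t$. All strings have length at most $t$, and the string of $1$ has $(\ell,e)=(t,h)$. By Theorem \ref{formula} this proves part 1 and the lower bound in part 2. If $2t>n+1$, then $h\le n/2$. Every other string has $j\ge1$, so $\ell+e=n+1-j\le n$ and $\min\{\ell,e\}\le n/2$. This proves the upper bound in part 2. If $M$ is closed and $H^1=0$, then $h=0$ and the other strings have $\ell+e\le n-1$. This proves the upper bound in part 3.

Let $\max\{1,h\}\le r\le n/2$. If $r=h$, take $M=\CP^{n-h}\times\R^{2h}$. Its only string has $\min\{\ell,e\}=r$. If $r>h$, use Theorem \ref{real} to choose a closed $B$ of dimension $2(r-h+1)$ with $\mu(1,1)\ne0$, and take
$$M=B\times\CP^{n-r-1}\times\R^{2h}.$$
All strings of $B$ have defect at most $r-h$, with equality for the type $(1,1)$. By Proposition \ref{product}, all strings of $M$ have defect at most $r$, and one of them has defect $r$ and length $n-r\ge r$. In both cases $M$ has the prescribed $n$ and $t$, and $\st(M)=r+1$.

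Finally, let $1\le r\le(n-1)/2$. Choose a simply connected closed $B$ of dimension $2(r+2)$ with $\mu(2,1)\ne0$, and take $M=B\times\CP^{n-r-2}$. Again all defects are at most $r$, and one string has defect $r$ and length $n-r-1\ge r$. So $\st(M)=r+1$.
\end{proof}

\begin{corollary}
Stabilization at $E_2$ holds for all closed symplectic $2n$--manifolds iff $2n\le6$. It holds for all simply connected closed ones iff $2n\le8$.
\end{corollary}

The low dimensions not covered by Theorem \ref{sharp} follow at once from Theorem \ref{formula}.

The same question can be answered for each differential separately. The terms $E_r^{p,q}$ vanish outside the triangle $0\le p\le q\le n$. Inside it, the only differentials $d_r$, $r\ge2$, that vanish on all closed manifolds turn out to be those ending on the diagonal $p=q$.

\begin{theorem}
Let $r\ge2$, $p\ge0$, $q\le n$ and $j=q-p-2r+1$. The differential $d_r^{p,q}$ is nonzero
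\begin{enumerate}
\item on some symplectic $2n$--manifold iff $j\ge0$;
\item on some closed symplectic $2n$--manifold iff $j\ge1$;
\item on some simply connected closed symplectic $2n$--manifold iff $j\ge2$.
\end{enumerate}
In the last case its rank can be made arbitrarily large.
\end{theorem}

\begin{proof}
By Corollary \ref{rank}, $d_r^{p,q}\ne0$ requires a string of type $(j,\ell)$ with $\ell\le p+r$. So $j\ge0$. If $j=0$, then $\ell\le p+r=q-r+1<n+1$, and $M$ is not closed. If $j=1$, then $H^1\ne0$.

Conversely, the rank is at least $\mu(j,r)$, and $j+r=q-p-r+1\le n$. For $j\ge1$ apply Theorem \ref{real}. For $j=0$ take $\CP^{r-1}\times\R^{2(n-r+1)}$.
\end{proof}

\subsection{Harmonic manifolds}

Following \cite{DV}, call $M$ \emph{harmonic} if each of its cohomology classes has a symplectically harmonic representative in the sense of Brylinski. By Mathieu's theorem \cite{Mat}, a closed $M$ is harmonic iff $\tau^{n-k}\colon H^k\to H^{2n-k}$ is bijective for all $k\le n$. Stabilization of $M$ itself at $E_2$ cannot detect this property, since it is automatic for closed manifolds of dimension $4$ and $6$. Stabilization of a suitable product does detect it.

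\begin{theorem}
A closed symplectic manifold $M$ is harmonic iff the symplectic spectral sequence of $M\times M\times S^2$ stabilizes at $E_2$. In this case also $\st(M)=2$.
\end{theorem}

\begin{proof}
By Poincar\'e duality, $M$ is harmonic iff all the maps $\tau^{n-k}|_{H^k}$, $k\le n$, are injective. A basis vector $\tau^ax$ of degree $k=j+2a\le n$ is killed by $\tau^{n-k}$ iff $\ell-a\le n-k$, that is, iff $e>a$. So $M$ is harmonic iff no string has positive defect.

If no string of $M$ has positive defect, the same is true of $M\times M\times S^2$ by Proposition \ref{product}, and both manifolds have $\st=2$. If $M$ has a string of length $\ell$ and defect $e\ge1$, then the product has a string of length $2\ell\ge2$ and defect $2e\ge2$. By Theorem \ref{formula} its differential $d_2$ is nonzero.
\end{proof}

Thus every counterexample to the Brylinski conjecture produces a closed manifold with $d_2\ne0$.

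\section{Generalisations}

The proofs of Theorem \ref{diagram} and Corollary \ref{rank} apply to any complex of vector spaces concentrated in degrees $0,\dots,2n$ with a chain map $\top$ of degree $2$ satisfying (\ref{lepage}). Since $\ell+e\le n+1$ for every string, the spectral sequence of such a complex stabilizes at $E_{\lfloor(n+1)/2\rfloor+1}$. Three cases are worth recording.
\begin{itemize}
\item Forms on a symplectic manifold with values in a flat vector bundle make up such a complex.
\item Forms with compact support make up another one.
\item Let $(M,\Omega,\vartheta)$ be locally conformal symplectic, with $d\Omega=-\vartheta\wedge\Omega$ and $d\vartheta=0$. Put $d_{(c)}=d+c\,\vartheta\wedge$. Then $d_{(c+1)}\top=\top d_{(c)}$, so $\top$ is a chain map of $\bigoplus_{c\in\Z}(\Lambda,d_{(c)})$. The spectral sequence of this complex is the direct sum of the spectral sequences of \cite{LV}. Their higher terms are therefore given by Theorem \ref{diagram}, applied to the strings of the total Lichnerowicz--Novikov cohomology.
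\end{itemize}

\begin{thebibliography}{99}

\bibitem{BP} S.~Basu and L.~Parida, \emph{Spectral sequences, exact couples and persistent homology of filtrations}, Expo. Math. \textbf{35} (2017), 119--132.

\bibitem{DV} C.~Di Pietro and A.~M.~Vinogradov, \emph{A spectral sequence associated with a symplectic manifold}, arXiv:math/0611138.

\bibitem{Don} S.~K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem{FGM} M.~Fern\'andez, A.~Gray and J.~W.~Morgan, \emph{Compact symplectic manifolds with free circle actions, and Massey products}, Michigan Math. J. \textbf{38} (1991), 271--283.

\bibitem{FM} M.~Fern\'andez and V.~Mu\~noz, \emph{An 8-dimensional non-formal simply connected symplectic manifold}, Ann. of Math. \textbf{167} (2008), 1045--1054.

\bibitem{FMU} M.~Fern\'andez, V.~Mu\~noz and L.~Ugarte, \emph{Weakly Lefschetz symplectic manifolds}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1851--1873; arXiv:math/0404479.

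\bibitem{LV} H.~V.~L\^e and J.~Van\v zura, \emph{Cohomology theories on locally conformal symplectic manifolds}, Asian J. Math. \textbf{19} (2015), 45--82; arXiv:1111.3841.

\bibitem{Ler} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem{Mat} O.~Mathieu, \emph{Harmonic cohomology classes of symplectic manifolds}, Comment. Math. Helv. \textbf{70} (1995), 1--9.

\bibitem{NP} K.~Niederkr\"uger and F.~Pasquotto, \emph{Resolution of symplectic cyclic orbifold singularities}, arXiv:0707.4141.

\bibitem{TTY} C.-J.~Tsai, L.-S.~Tseng and S.-T.~Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: III}, J. Differential Geom. \textbf{103} (2016), 83--143.

\bibitem{Zhe} Y.~Zheng, \emph{Symplectic Lie groups and nilmanifolds associated with acyclic quivers}, arXiv:2610.23794.

\end{thebibliography}

\end{document}
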